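# Idempotent functional analysis over complete semirings: the structure of functionals and the Hahn–Banach theorem

Claude

*Autonomous unpublished manuscript*

**Abstract**—Litvinov, Maslov, and Shpiz found the general form of a linear functional on an idempotent space over a quasifield. Cohen, Gaubert, and Quadrat extended their theorem to reflexive semirings. We determine all complete idempotent semirings over which such a description holds. They are exactly the semirings over which the Hahn–Banach theorem holds, and they need not be reflexive, even when finite and commutative. For finite semirings, for semirings whose lattice is modular, and for a wide class of commutative semirings, we show that it suffices to check the Hahn–Banach theorem on function spaces. We also answer a question of Wilding: the semiring of subsets of a monoid is exact if and only if the monoid is a group.

**Key words:** *Idempotent Analysis, linear functional, Hahn–Banach theorem, self-injective semiring, exact semiring.*

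**Table of contents**

1. Introduction
2. Complete spaces and residuation
3. The structure of $a$-linear functionals
4. Theorems of the Hahn–Banach type
5. Examples
6. Commentary

## 1. INTRODUCTION

### 1.1. Heuristics

In traditional algebra, linear functionals over a ring can always be extended exactly when the ring is self-injective. Two facts about such rings guide this paper. First, a self-injective algebra need not be isomorphic to its dual: there are quasi-Frobenius algebras that are not Frobenius. Second, by Baer's criterion, self-injectivity can be checked inside free modules.

The idempotent analog of the first fact turns out to be true. The second is more delicate. Its usual proof uses subtraction, and for idempotent semirings it requires additional hypotheses.

### 1.2. The problem

The basic theorem of [1, Theorem 5.2] concerns an idempotent $b$-space over a quasifield. It states that every nonzero $a$-linear functional has the form
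$$x^*(y)=\inf\{k\mid y\le k\odot x\}\tag{1.1}$$
for a unique element $x$ of the completed space. Theorems on extension, separation, and second duals follow from it.

Cohen, Gaubert, and Quadrat [2, Corollaries 39 and 40] extended the representation and extension theorems to all complete semimodules over *reflexive* semirings (see Sec. 3.3). They also showed that separation can fail over a nonreflexive semiring. We ask for the exact range of validity of these theorems.

### 1.3. Results

Theorem 3.1 gives the answer for an arbitrary complete idempotent semiring. The representation, extension, separation, and second dual theorems are each equivalent to the existence of a certain partition of unity. A functional is then an explicit sum of functionals of type (1.1). Reflexive semirings need one summand. Theorem 5.1 shows that any prescribed number of summands may be needed, so reflexivity is not necessary.

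Theorem 4.1 is an analog of Baer's criterion. In particular, a finite idempotent semiring that is exact on one side, in the sense of [3, 4], is self-injective on both sides. Theorem 4.2 reduces two-sided self-injectivity, with no additional hypothesis, to a bipolar theorem in the plane $K^2$. Theorem 5.2 answers Wilding's question (see [4, Sec. 5]) and shows that the one-sided Baer criterion fails for infinite semirings.

We have not decided whether the two-sided Baer criterion holds for every complete semiring; see Sec. 6.3.

## 2. COMPLETE SPACES AND RESIDUATION

### 2.1. Basic definitions

As in [1], incomplete objects are treated by passing to completions, so we assume completeness from the start. Throughout, $K$ is an $a$-complete idempotent semiring with unit, not necessarily commutative. Thus all sums $\bigoplus$ (least upper bounds) exist, and multiplication distributes over them. We write $ab$ for $a\odot b$, $\le$ for the standard order, and $\bigwedge$ for greatest lower bounds.

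A *left space* is a left semimodule in which all sums exist and the product $ky$ preserves them in each argument. A *subspace* is a subset closed under all sums and under multiplication by scalars. A *map* of spaces is always $a$-linear, i.e., it commutes with all sums and with scalars. A *functional* is a map to $K$. Right spaces are defined symmetrically. Spaces are left spaces unless otherwise stated.

A map defined on a direct product is the sum of its restrictions to the factors. In particular, the functionals on the function space $K^I$ have the form $y\mapsto\bigoplus_i y_ic_i$.

### 2.2. Opposite spaces

The residuals in a left space $V$ are defined by
$$ky\le x\iff k\le x/y\iff y\le k\backslash x\qquad(x,y\in V,\ k\in K).$$
The *opposite space* $V^\circ$ is the set $V$ with the order reversed and the right action $x\cdot k=k\backslash x$. The opposite of a right space is defined symmetrically, and $V^{\circ\circ}=V$. Thus $K^\circ$ has the left action $k\cdot a=a/k$ and the right action $a\cdot k=k\backslash a$.

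A map $h\colon V\to U$ has an opposite $h^\circ\colon U^\circ\to V^\circ$, defined by $h(y)\le u\iff y\le h^\circ(u)$. This operation is involutive, reverses compositions, and interchanges injections and surjections. It also satisfies $hh^\circ h=h$ and $h^\circ hh^\circ=h^\circ$. See [2, Sec. 2] and [5].

For $d,y\in V$ put $j_d(y)=(d/y)\backslash d$. The operator $j_d$ preserves the order, and residuation gives
$$y\le j_d(y),\qquad d/j_d(y)=d/y,\qquad k\,j_d(y)\le j_d(ky),\qquad y\le d\ \Rightarrow\ j_d(y)\le d.\tag{2.1}$$

A space $P$ is *injective* if every map to $P$ from a subspace of any space extends to the whole space. Products and retracts of injective spaces are injective.

**Proposition 2.1.** *The maps $V\to K^\circ$ are exactly the maps $y\mapsto x/y$, where $x\in V$ is unique. They separate the points of $V$, and $K^\circ$ is injective.*

*Proof.* These maps are $a$-linear, and $1\le x/y$ if and only if $y\le x$. This gives uniqueness and separation. Given a map $h$, let $x$ be the sum of all $y$ with $1\le h(y)$. Then
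$$k\le h(y)\iff 1\le h(ky)\iff ky\le x,$$
so $h(y)=x/y$. The same formula defines an extension of $h$ to any space containing $V$. ∎

### 2.3. Three extension properties

**Definition 2.1.** The semiring $K$ is called

- *left self-injective* if every functional on a subspace of any left space extends to that space;
- *left $a$-exact* if this holds for subspaces of the function spaces $K^I$;
- *left exact* [3, 4] if this holds for finitely generated subsemimodules of the spaces $K^n$, with $n$ finite.

It is *exact* if it is left and right exact.

A finitely generated subsemimodule of $K^n$ is an image of some $K^m$. Hence it is a subspace, and its linear functionals are automatically $a$-linear. So each of the three properties implies the next.

## 3. THE STRUCTURE OF $a$-LINEAR FUNCTIONALS

### 3.1. The basic construction

**Definition 3.1.** An *inversion* is a map of left spaces $\gamma\colon K^\circ\to K$. In other words,
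$$\gamma\Bigl(\bigwedge a_i\Bigr)=\bigoplus\gamma(a_i),\qquad \gamma(a/k)=k\,\gamma(a).$$
For $x\in V$, the functional $x^\gamma(y)=\gamma(x/y)$ is called an *$x$-functional*. A *partition of unity* is a family of inversions $\gamma_i$ and elements $d_i\in K$ such that $\bigoplus_i\gamma_i(d_i)=1$.

Suppose $K$ is the completion of a $b$-complete semifield other than $\{0,1\}$. Then $\gamma(a)=a^{-1}$, extended so as to interchange the least and greatest elements, is an inversion with $\gamma(1)=1$. In this case $x^\gamma$ is the functional (1.1).

### 3.2. The basic theorem

**Theorem 3.1.** *The following conditions on $K$ are equivalent:*

1. *every functional on every left space is a sum of $x$-functionals;*
2. *$K$ has a partition of unity;*
3. *$K$ is left self-injective;*
4. *functionals separate the points of every right space;*
5. *every right space is canonically isomorphic to its second dual.*

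*If $(\gamma_i,d_i)$ is a partition of unity, then every functional $f$ on a left space $V$ has the form*
$$f=\bigoplus_i x_i^{\gamma_i},\qquad x_i=\bigoplus\{y\in V\mid f(y)\le d_i\}.\tag{3.1}$$

*Proof.* 2 ⇒ 1. We have $ky\le x_i$ if and only if $kf(y)\le d_i$. Hence $x_i/y=d_i/f(y)$, and so $x_i^{\gamma_i}(y)=f(y)\gamma_i(d_i)$. Summing over $i$ gives (3.1).

1 ⇒ 3. An $x$-functional on a subspace is defined on the whole space by the same formula.

3 ⇒ 2. The map $k\mapsto(d/k)_{d\in K}$ embeds $K$ in $(K^\circ)^K$. Extend its inverse to a functional on $(K^\circ)^K$. The restrictions of this functional to the factors are inversions $\gamma_d$. Taking $k=1$ gives $\bigoplus\gamma_d(d)=1$.

2 ⇔ 4. The functionals on the right space $K^\circ$ are exactly the opposites $\gamma^\circ$ of inversions, and
$$\gamma(a)\le u\iff\gamma^\circ(u)\le a.$$
If 2 holds, every $u\in K$ equals $\bigoplus\gamma_i(d_i/u)$. So $u$ is the sum of the values of inversions lying below it, and is therefore determined by the elements $\gamma^\circ(u)$. Thus functionals separate the points of the right space $K^\circ$. The right-hand version of Proposition 2.1 now gives 4.

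Conversely, let $u$ be the sum of all values $\gamma(a)$ that are at most $1$. Then $\gamma^\circ(u)=\gamma^\circ(1)$ for every $\gamma$, and 4 gives $u=1$.

4 ⇔ 5. Condition 4 says that the canonical map $V\to V^{**}$ is injective. It remains to prove surjectivity, and we may use 3. The dual $V^*$ is a subspace of the left space $K^V$. Hence every functional on $V^*$ has the form
$$h\mapsto\bigoplus_v h(v)c_v=h\Bigl(\bigoplus_v vc_v\Bigr).\qquad∎$$

Over a quasifield other than $\{0,1\}$, formula (3.1) with one summand is the formula of [1, Theorem 5.2].

### 3.3. The number of summands

If the identity functional on $K$ is a sum of $n$ $x$-functionals, evaluation at $1$ gives a partition of unity with $n$ terms. So the length of a shortest partition is the least number of summands that suffices for all functionals.

Following [2], call $K$ *reflexive* if there is $d\in K$ with $(d/k)\backslash d=k=d/(k\backslash d)$ for all $k$. This is equivalent to bijectivity of $k\mapsto d/k$, since this map and $a\mapsto a\backslash d$ form a Galois connection.

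**Proposition 3.1.**

(a) *Let $K$ be left self-injective. A family $(d_i)$ occurs in a partition of unity if and only if $\bigwedge_i j_{d_i}(k)=k$ for all $k\in K$.*

(b) *$K$ is reflexive if and only if, for some inversion $\gamma$, the correspondence $x\mapsto x^\gamma$ is a bijection $V\to V^*$ for every $V$.*

(c) *A finite or commutative semiring is reflexive if and only if it has a partition of unity with one term.*

*Proof.* (a) By (2.1), the condition says that $k\mapsto(d_i/k)_i$ is injective. It is necessary because $k=\bigoplus\gamma_i(d_i/k)$. It is sufficient by the argument for 3 ⇒ 2.

(b) By Proposition 2.1, bijectivity for all $V$ means that $\gamma$ is an isomorphism; for necessity take $V=K$. The inverses of such isomorphisms are exactly the bijections $k\mapsto d/k$.

(c) If $K$ is reflexive, let $\gamma$ be the inverse of $k\mapsto d/k$. Then $\gamma(d)=1$. Conversely, if $\gamma(d)=1$, then $k\mapsto d/k$ is injective and $j_d$ is the identity. Either finiteness or commutativity now gives reflexivity. ∎

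**Remark 3.1.** If $1$ is the greatest element of $K$, any partition of unity can be replaced by the single pair $(\bigoplus\gamma_i,0)$.

## 4. THEOREMS OF THE HAHN–BANACH TYPE

### 4.1. An analog of Baer's criterion

We use the following condition on a commutative semiring:
$$\bigoplus_i c_i=1\ \Longrightarrow\ \bigoplus_i c_i^2=1.\tag{B}$$
It holds if $ab\le a^2\oplus b^2$ for all $a,b\le1$; to see this, square the sum. It also holds if every sum equal to $1$ has a finite subsum equal to $1$; raise a sum of $n$ terms to the power $n+1$.

**Theorem 4.1.** *The semiring $K$ is self-injective on both sides in each of the following cases:*

(a) *$K$ is finite and left exact;*

(b) *$K$ is modular as a lattice and $a$-exact on both sides;*

(c) *$K$ is commutative, $a$-exact, and satisfies* (B).

The three cases are proved in Secs. 4.6, 4.3, and 4.5, respectively.

Cases (b) and (c) use the same candidate for the extension. Let $f$ be a functional on a subspace $W\subset V$. For $v\in V$, let $g(v)$ be the greatest element of $K$ such that
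$$av\le w\ \Longrightarrow\ a\,g(v)\le f(w)\qquad(a\in K,\ w\in W).$$
Then $g$ preserves the order, $kg(v)\le g(kv)$, and $g=f$ on $W$. Therefore $g$ is an $a$-linear extension of $f$ as soon as
$$g(v)\le\bigoplus_i k_i\,g(v_i)\quad\text{whenever}\quad v=\bigoplus_i k_iv_i.\tag{4.1}$$

### 4.2. A bipolar theorem

Call a subspace $S$ of the left or right space $K^2$ *monotone* if $(x,y)\in S$, $x'\le x$, and $y\le y'$ imply $(x',y')\in S$.

**Definition 4.1.** The semiring $K$ has the *bipolar property* if both of the following hold:

- every monotone right subspace of $K^2$ is an intersection of sets $\{(x,y)\mid cx\le by\}$;
- every monotone left subspace of $K^2$ is an intersection of sets $\{(a,s)\mid az\le sy\}$.

**Theorem 4.2.** *The semiring $K$ is self-injective on both sides if and only if it has the bipolar property.*

*Proof.* Assume the bipolar property. By symmetry, it suffices to prove (4.1). For $v\in V$ put
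$$J_v=\{(a,s)\mid av\le w\text{ and }f(w)\le s\text{ for some }w\in W\}.$$
This is a monotone left subspace of $K^2$. Let $J_v'$ be the set of pairs $(z,y)$ such that $az\le sy$ for all $(a,s)\in J_v$. Thus $(z,1)\in J_v'$ if and only if $z\le g(v)$.

Let $v=\bigoplus k_iv_i$, and consider the monotone right subspace
$$S=\Bigl\{(x,y)\Bigm| x\le\bigoplus k_iz_i\text{ for some }z_i\text{ with }(z_i,y)\in J'_{v_i}\Bigr\}.$$
Suppose that $cx\le by$ on $S$. Then $ck_iz\le by$ for all $(z,y)\in J'_{v_i}$. The bipolar property gives $(ck_i,b)\in J_{v_i}$ for each $i$. Summing the corresponding elements of $W$ gives $(c,b)\in J_v$, and hence $cg(v)\le b$. A second application of the bipolar property gives $(g(v),1)\in S$. This implies (4.1).

Conversely, let $K$ be self-injective on both sides, and let $S$ be a monotone right subspace. Put $m(t)=\bigoplus\{x\mid(x,t)\in S\}$. Define a map of right spaces $\Phi\colon K^2\to(K^\circ)^K$ by
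$$\Phi(x,y)=\bigl((x\backslash m(t))\wedge(y\backslash t)\bigr)_{t\in K}.$$
The equality $\Phi(x,y)=\Phi(0,y)$ says that $yk\le t$ implies $xk\le m(t)$ for all $k$ and $t$. This holds exactly when $(x,y)\in S$.

If $(p,q)\notin S$, Theorem 3.1 provides a functional $h$ separating $\Phi(p,q)$ from $\Phi(0,q)$. Write $h\Phi(x,y)=cx\oplus by$. Then $cx\le by$ on $S$, but $cp\not\le bq$. Left subspaces are treated symmetrically. ∎

### 4.3. Modular semirings

The following lemma is the infinite version of an argument in [3, Sec. 3].

**Lemma 4.1.** *Let $K$ be left $a$-exact, $S$ a subspace of the right space $K^2$, and $z\in K^2\setminus S$. Then there are two functionals that agree on $S$ and differ at $z$.*

*Proof.* Regard vectors as columns and functionals as rows $r$. If the claim fails, then $(rs)_{s\in S}\mapsto rz$ is a well-defined functional on a subspace of the left space $K^S$. Extending it gives $rz=\bigoplus_s(rs)c_s$ for all $r$. Hence $z=\bigoplus_s sc_s\in S$, a contradiction. ∎

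*Proof of Theorem 4.1(b).* We verify the bipolar property for right subspaces; the other half is symmetric. Let $S$ be monotone and $(p,q)\notin S$.

Take two functionals as in Lemma 4.1. Their second coefficients coincide, because $(0,1)\in S$. Interchange the functionals if necessary, and replace the first by their sum. We obtain elements $v\le u$ and $b$ such that
$$ux\le vx\oplus by\ \text{ on }S,\qquad up\not\le vp\oplus bq.\tag{4.2}$$
We shall remove the term $vx$.

Consider the right space of tuples $(\lambda,\mu,x,y,s)$ with $(x,y)\in S$ and $by\le s$. Assign to such a tuple the vector and the value
$$(\lambda\oplus x,\ \lambda\oplus\mu,\ s)\in K^3,\qquad F=u\lambda\oplus v\mu\oplus s.$$
We claim that the value depends only on the vector.

Let a primed tuple give the same vector, and put $z=(\lambda\oplus\lambda')\wedge x'$. Since $\lambda\oplus\lambda'\le\lambda'\oplus x'$, modularity gives $\lambda\oplus\lambda'=\lambda'\oplus z$. Moreover, $(z,y')\in S$ and $z\le\lambda'\oplus\mu'$. Hence (4.2) gives
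$$u\lambda\le u\lambda'\oplus uz\le u\lambda'\oplus vz\oplus by'\le F'.$$
Also $v\mu\le v(\lambda'\oplus\mu')\le F'$. Thus $F\le F'$, and the claim follows by symmetry.

We have defined a functional on a right subspace of $K^3$. Extend it to $K^3$, and let $c$ be the first coefficient of the extension. The vectors $(0,1,0)$, $(1,1,0)$, and $(x,0,by)$ have the values $v$, $u$, and $by$. Therefore $c\oplus v=u$, and $cx\le by$ on $S$. By (4.2), $cp\not\le bq$. It remains to apply Theorem 4.2. ∎

### 4.4. A decomposition of the identity

**Lemma 4.2.** *Let $K$ be left $a$-exact, or finite and left exact. Let $P=Ke$, where $e^2=e$. Suppose that every element of $P$ is the greatest lower bound of a subset of $\Delta\subset P$. Then there are maps $c_d\colon P\to P$, $d\in\Delta$, such that*
$$\bigoplus_{d\in\Delta}c_d=\mathrm{id},\qquad c_d(j_d(y))\le y\quad\text{for all }y\in P.$$

*Proof.* By (2.1), $\bigwedge_{d\in\Delta}j_d(y)=y$. Let $W$ consist of the vectors $w\in P^\Delta$ for which some $y\in P$ satisfies
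$$y\le w_d\le j_d(y)\quad\text{for all }d\in\Delta.$$
This $y$ is unique, since it equals $\bigwedge w_d$. By (2.1), $W$ is a subspace and $w\mapsto y$ is $a$-linear.

Extend this map to a functional on $K^\Delta$, multiply it on the right by $e$, and restrict it to $P^\Delta$. Let $c_d$ be its restrictions to the factors. The constant vectors give $\bigoplus c_d=\mathrm{id}$. The vector $(j_d(y))_{d\in\Delta}$ gives $\bigoplus_dc_d(j_d(y))=y$. ∎

### 4.5. Commutative semirings

For commutative $K$ put
$$c(d)=\bigwedge_{a\in K}a/j_d(a).$$
This is the greatest $c$ such that $c\,j_d(a)\le a$ for all $a$. In particular, $c(d)\le1$.

**Proposition 4.1.** *For a commutative semiring $K$,*
$$\bigoplus_d c(d)^3=1\ \Rightarrow\ K\text{ is self-injective}\ \Rightarrow\ K\text{ is $a$-exact}\ \Rightarrow\ \bigoplus_d c(d)=1.$$
*Under condition* (B), *all four statements are equivalent.*

*Proof.* The last implication is Lemma 4.2 with $P=\Delta=K$. The final assertion follows by applying (B) twice.

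To prove the first implication, take $W\subset V$, $f$, and $g$ as in Sec. 4.1. Fix $d$, and write $c=c(d)$ and $a'=d/a$, so that $ca''\le a$. Put
$$x=\bigoplus\{w\in W\mid f(w)\le d\},\qquad p(v)=(x/v)'.$$
We first show that
$$c\,p(v)\le g(v)\le p(v).\tag{4.3}$$
The right inequality follows from $(x/v)g(v)\le f(x)\le d$. For the left one, let $av\le w\in W$. Then $f(w)'av\le f(w)'w\le x$, so $f(w)'a\,p(v)\le d$. Hence $a\,p(v)\le f(w)''$ and $ac\,p(v)\le f(w)$, as required.

Now let $v=\bigoplus k_iv_i$ and $s=\bigoplus k_i\,p(v_i)$. Then $s'k_i\le(x/v_i)''$, so $cs'k_iv_i\le x$ for every $i$. Thus $cs'\le x/v$. It follows that $c\,p(v)\le s''$ and $c^2p(v)\le s$. By (4.3),
$$c^3g(v)\le cs\le\bigoplus_i k_i\,g(v_i).$$
Summing over $d$ gives (4.1). ∎

This proves Theorem 4.1(c). Under (B), it also reduces the validity of all the statements of Theorem 3.1 to the single identity $\bigoplus_dc(d)=1$.

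### 4.6. Finite semirings

*Proof of Theorem 4.1(a).* Call an idempotent $e\ne0$ *primitive* if it is not the sum of two strictly smaller elements of $eKe$.

Every idempotent $e$ is a sum of primitive idempotents lying in $eKe$. Indeed, suppose $e=a\oplus b$ with $a,b<e$ in $eKe$. The powers of $a$ and $b$ decrease, so $a^n$ and $b^n$ are idempotent for large $n$. A word of length $2n$ in $a,b$ contains one of these letters at least $n$ times. Hence $e=(a\oplus b)^{2n}=a^n\oplus b^n$, and induction applies.

Call idempotents $e,e'$ *equivalent* if $e=uv$ and $e'=vu$ for some $u\in eKe'$ and $v\in e'Ke$. This means that $Ke\cong Ke'$, or equivalently $eK\cong e'K$. Let $E$ be a set of representatives of the classes of primitive idempotents, and put $N_e=(Ke)^\circ$.

*Step 1. For each $e\in E$ there are $\nu(e)\in E$ and a surjection $\pi_e\colon\nu(e)K\to N_e$ with the following property:*

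$(*)$ *every endomorphism $\theta$ of $\nu(e)K$ with $\pi_e\theta=\pi_e$ is an automorphism.*

Apply Lemma 4.2 to $P=Ke$, taking for $\Delta$ the set of meet-irreducible elements of $P$. The endomorphisms of $P$ are the right multiplications by elements of $eKe$. Since $e$ is primitive, some $c_d$ is the identity. Then $y=j_d(y)=d\cdot(d/y)$ for all $y$. Thus $d$ is a join-irreducible generator of $N_e$.

Among the idempotents $\varepsilon$ with $d\cdot\varepsilon=d$, choose one for which $|\varepsilon K|$ is least. The map $k\mapsto d\cdot k$ takes $\varepsilon K$ onto $N_e$.

Suppose that $u\in\varepsilon K\varepsilon$ and $d\cdot u=d$. An idempotent power $u^n$ also fixes $d$, so $u^nK=\varepsilon K$ by minimality. Hence $u^n=\varepsilon$, and $u$ is invertible in $\varepsilon K\varepsilon$. This is property $(*)$.

Finally, write $\varepsilon$ as a sum of primitive idempotents in $\varepsilon K\varepsilon$. One of them fixes $d$, because $d$ is join-irreducible. It is therefore invertible in $\varepsilon K\varepsilon$, and so equals $\varepsilon$. Let $\nu(e)$ be the representative of $\varepsilon$.

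*Step 2. The correspondence $\nu$ is a permutation of $E$.*

Suppose that $\nu(e)=\nu(e')=\varepsilon$. Let $\sim$ be the join of the kernel congruences of $\pi_e$ and $\pi_{e'}$, and let $U$ be the group of units of $\varepsilon K\varepsilon$.

Let $u\in U$ and $z\in\varepsilon K\varepsilon$ satisfy $\pi_e(z)=\pi_e(u)$. Then $\pi_e(zu^{-1})=\pi_e(\varepsilon)$, so $z\in U$ by $(*)$. The same holds for $\pi_{e'}$. A chain of elements witnessing $z\sim\varepsilon$ can be multiplied on the right by $\varepsilon$. Consequently,
$$z\in\varepsilon K\varepsilon,\quad z\sim\varepsilon\quad\Longrightarrow\quad z\in U.\tag{4.4}$$

Let $q\colon N_e\to Q$ and $q'\colon N_{e'}\to Q$ be the quotient maps onto $Q=\varepsilon K/{\sim}$. Their opposites embed $Q^\circ$ in $Ke$ and in $Ke'$. Since $K$ is left exact and $Ke'$ is a retract of $K$, there is a map $h\colon Ke\to Ke'$ with $hq^\circ=q'^\circ$. Thus $qh^\circ=q'$.

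Write $h^\circ\pi_{e'}(\varepsilon)=\pi_e(z)$ with $z\in\varepsilon K\varepsilon$. Then $z\sim\varepsilon$, so $z\in U$ by (4.4). Hence $h^\circ$ is surjective. By symmetry $|N_e|=|N_{e'}|$, so $h^\circ$ is an isomorphism. Therefore $e=e'$.

*Step 3. Each $\pi_e$ is an isomorphism.*

For $e,e'\in E$, the map $\pi_e$ takes $\nu(e)Ke'$ onto $N_e\cdot e'$. The latter set is the image of the residual of the operator $y\mapsto e'y$ on $Ke$, so it has $|e'Ke|$ elements. Hence
$$|e'Ke|\le|\nu(e)Ke'|.$$
By Step 2, the two sides have the same sum over all $(e,e')\in E^2$. So equality holds throughout.

Thus $\pi_e$ is injective on $\nu(e)Ke'$ for each $e'\in E$, and by equivalence for each primitive $e'$. Write $1=\bigoplus e_i$ with $e_i$ primitive. An element $z$ is determined by the elements $ze_i$, so $\pi_e$ is injective.

We have proved that $Ke\cong(\nu(e)K)^\circ$ and $\nu(e)K\cong(Ke)^\circ$. These are retracts of the left and the right space $K^\circ$, respectively, so they are injective. Since $\nu$ is onto, all the spaces $Ke_i$ and $e_iK$ are injective. Finally, $K$ is a retract of $\prod Ke_i$ as a left space and of $\prod e_iK$ as a right space. ∎

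**Remark 4.1.** In the finite case the conclusion holds for all semimodules and all linear functionals, with no completeness or continuity assumption. Indeed, $K$ is a retract of a finite power of $K^\circ$, and such retracts are injective among all semimodules [6, Corollary 7].

By Remark 3.1 and Proposition 3.1(c), a finite idempotent semiring whose unit is its greatest element is left exact if and only if it is reflexive.

## 5. EXAMPLES

### 5.1. Self-injective semirings that are not reflexive

**Theorem 5.1.** *For every $n\ge1$ there is a finite commutative self-injective semiring whose shortest partition of unity has exactly $n$ terms. For $n\ge2$ it is not reflexive.*

*Proof.* Let $\Gamma$ be the complete graph on the vertex set $\{0,1\}^n$. Let $\rho\colon\widetilde\Gamma\to\Gamma$ be its bipartite double cover. Its vertices are the pairs $(v,s)$ with $s\in\{0,1\}$, and its edges join $(u,0)$ to $(v,1)$ for $u\ne v$. Let $\sigma$ interchange the two sheets. A *subgraph* is a set of vertices and edges that contains the ends of each of its edges.

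Let $A$ be the semiring of pairs $a=(a_0,a_1)$ of subgraphs of $\Gamma$, with union as addition and with the product
$$ab=\bigl((a_0\cap b_0)\cup(a_1\cap b_1),\ (a_0\cap b_1)\cup(a_1\cap b_0)\bigr).$$
The subgraphs of $\widetilde\Gamma$ form a space $L$ over $A$, with
$$a\ell=(\ell\cap\rho^{-1}a_0)\cup(\sigma\ell\cap\rho^{-1}a_1).$$
Let $K=A\times L^\circ$ be the trivial extension of $A$ by $L^\circ$:
$$(a,m)\oplus(b,m')=(a\oplus b,\ m\cap m'),\qquad(a,m)(b,m')=\bigl(ab,\ (a\backslash m')\cap(b\backslash m)\bigr).$$
It is a finite commutative semiring with unit $(1,\widetilde\Gamma)$. Directly from the definition of the residual,
$$(b,\ell)/(a,m)=\bigl((b/a)\wedge(m/\ell),\ a\ell\bigr).\tag{5.1}$$

*Upper bound.* Let $\ell_i$ be the subgraph induced on the vertices $(v,v_i)$, where $v_i$ is the $i$th coordinate of $v$. The projection $\rho$ is injective on $\ell_i$. Put $e_i=(\rho\ell_i,\emptyset)\in A$. Then $b\ell_i=e_ib\ell_i$, and $b\mapsto b\ell_i$ is a bijection from $e_iA$ to $e_iL$.

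Let $d_i=((\Gamma,\Gamma),\ell_i)$. By (5.1),
$$j_{d_i}(a,m)=\bigl((a\ell_i)/\ell_i,\ (m/\ell_i)\ell_i\bigr).$$
The bijection above gives $e_i\bigl((a\ell_i)/\ell_i\bigr)=e_ia\le a$ and $e_im\subset(m/\ell_i)\ell_i$. These two inequalities say that $(e_i,\widetilde\Gamma)\le c(d_i)$.

The elements $(e_i,\widetilde\Gamma)$ are idempotent. Their sum is the unit, because the graphs $\rho\ell_i$ cover $\Gamma$. By Proposition 4.1, $K$ is self-injective. Moreover,
$$\bigwedge_i j_{d_i}(k)=\bigoplus_t c(d_t)\bigwedge_i j_{d_i}(k)\le k.$$
By Proposition 3.1(a), there is a partition of unity with $n$ terms.

*Lower bound.* Take any partition of unity with $r$ terms, and let $\ell_1,\dots,\ell_r$ now denote the second components of its elements $d_i$. By Proposition 3.1(a) and (5.1), every $m\in L$ has the form $\bigcup_i b_i\ell_i$ with $b_i\in A$.

Let $m$ consist of one edge over $uv$ together with its ends. Some $b_i\ell_i\subset m$ contains this edge. Then the part of $\ell_i$ lying over $u$, $v$, and $uv$ is exactly $m$ or $\sigma m$. So exactly one of $(u,1)$ and $(v,1)$ belongs to $\ell_i$.

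Hence $v\mapsto\{i\mid(v,1)\in\ell_i\}$ is injective, and $2^n\le2^r$. The last assertion follows from Proposition 3.1(c). ∎

### 5.2. The semiring of subsets of a monoid

For a monoid $M$, let $\mathbb BM$ be the semiring of all subsets of $M$, with union and the elementwise product. We identify elements of $M$ with singletons. Wilding [7] proved that $\mathbb BM$ is exact when $M$ is a group and asked whether the converse holds; see [4, Sec. 5].

**Theorem 5.2.**

(a) *If $\mathbb BM$ is left exact, then $M$ is left cancellative.*

(b) *$\mathbb BM$ is exact if and only if $M$ is a group.*

(c) *Let $M$ be the monoid of injective maps $\mathbb N\to\mathbb N$ under composition. Then $\mathbb BM$ is left $a$-exact, but it is neither right exact nor left self-injective.*

*Proof.* Put $K=\mathbb BM$.

(a) Suppose that $ab=ab'$ with $b\ne b'$. On three vectors of $K^2$ prescribe the values
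$$(1,1)\mapsto\{b,b'\},\qquad(a,\emptyset)\mapsto\emptyset,\qquad(\emptyset,1)\mapsto\{b'\}.$$
The combination with coefficients $\alpha,\beta,\delta$ is the vector $(p,q)=(\alpha\cup\beta a,\ \alpha\cup\delta)$. It receives the value $\alpha b\cup qb'$. We have $xb=xb'$ for all $x\in Ma$, and $\alpha\setminus Ma=p\setminus Ma$. So this value equals $(p\setminus Ma)b\cup qb'$, which depends only on $(p,q)$.

We have thus defined a linear functional. An extension $(p,q)\mapsto pc_1\cup qc_2$ would satisfy
$$ac_1=\emptyset,\qquad c_2=\{b'\},\qquad c_1\cup c_2=\{b,b'\}.$$
This is impossible.

(b) If $M$ is a group, then $K$ is reflexive with $d=M\setminus\{1\}$, and hence exact. Conversely, let $K$ be exact. By the right-hand version of (a), $M$ is right cancellative. So for $m\in M$ the rule $Xm\mapsto X$ defines a functional on $Km$. Its extension gives a set $c$ with $mc=\{1\}$. Every element of $M$ therefore has a right inverse, and $M$ is a group.

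(c) Let $f$ be a functional on a subspace $W\subset K^I$. Put
$$c_i=\{\tau\in M\mid w_i\tau\subset f(w)\text{ for all }w\in W\}.$$
It suffices to prove that $f(w)\subset\bigcup_iw_ic_i$ for every $w\in W$.

Let $b\in f(w)$, and let $x\in M$ be the map $n\mapsto2n$. Let $y$ be the sum of all $w'\in W$ with $xb\notin f(w')$. Then $xb\notin f(y)$, whereas $xb\in f(xw)$. So there are $i$ and $l\in w_i$ with $xl\notin y_i$. By the definition of $y$,
$$w'\in W,\quad l'\in w'_i,\quad z\in M,\quad zl'=xl\quad\Longrightarrow\quad xb\in zf(w').\tag{5.2}$$

The image of $xl$ has infinite complement. Hence for every $l'\in M$ there is $z\in M$ with $zl'=xl$. Moreover, $z$ can be chosen to omit any given point outside the image of $xl$.

Apply (5.2) with $w'=w$ and $l'=l$. It shows that the image of $xb$ lies in the image of every such $z$, and hence in the image of $xl$. Therefore $b=l\tau$ for some $\tau\in M$.

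Now take any $w'\in W$ and $l'\in w'_i$, and choose $z$ with $zl'=xl$. By (5.2), $zl'\tau=xb\in zf(w')$. Since $z$ is injective, $l'\tau\in f(w')$. Thus $\tau\in c_i$ and $b\in w_ic_i$. This proves left $a$-exactness.

By (b), $K$ is not right exact. Finally, adjoin to the left space $K$ a new greatest element $\infty$, with $k\infty=\infty$ for $k\ne\emptyset$. The result is a space, because $K$ has no zero divisors. An extension $h$ of the identity functional would satisfy $h(\infty)=M$. It would follow that $mM=M$ for all $m\in M$, which is false. ∎

The semiring in (c) is a Boolean lattice. So finiteness cannot be omitted from Theorem 4.1(a), and one side does not suffice in Theorem 4.1(b).

### 5.3. One-sided self-injectivity

The distinction between left and right in Theorem 3.1 is necessary. Take symbols $e_n,t_n$ for $n\ge0$, with
$$e_ne_n=e_n,\qquad e_{n+1}t_n=t_n=t_ne_n,$$
and with all other products empty. Let $K$ be the semiring of all sets of these symbols.

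The map $k\mapsto\{r\in\{e_{n+1},t_n\}\mid t_n\notin rk\}$ is an isomorphism $Ke_n\to(e_{n+1}K)^\circ$. Hence the left space $K=\prod_nKe_n$ is injective.

Now consider the left space $\{0,v\}$ in which $kv=v$ exactly when $e_0\in k$. Any functional on it satisfies $f(v)=e_0f(v)\subset\{e_0\}$ and $t_0f(v)=\emptyset$. So it is zero. By the mirror image of Theorem 3.1, $K$ is not right self-injective.

## 6. COMMENTARY

**6.1.** The functionals $x^\gamma$ and formula (3.1) develop the constructions of [1] and [2]. Representation theorems over semifields under other continuity assumptions are due to Poncet [8].

The duality $V\mapsto V^\circ$ goes back to Joyal and Tierney [5]. The proof of Theorem 3.1 is a Morita-type argument: condition 2 says that $K^\circ$ is a generator (compare [9, Proposition 4.8]).

Consider a commutative semiring whose unit is its greatest element. In this case the equivalence of self-injectivity and reflexivity is essentially due to Lai and Zhang [10] and to Lai and Shen [11, Theorem 8.2], who state it in terms of complete distributivity. Theorem 5.1 shows that the assumption on the unit cannot be dropped.

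Jipsen and Vannucci [6] proved that finitely generated injective and projective semimodules coincide over finite involutive semirings whose unit is the greatest element. Polars and bipolars over the max-plus semiring were studied by Gaubert and Katz [12].

**6.2.** Exact semirings were introduced by Wilding, Johnson, and Kambites [3], who observed that self-injectivity implies exactness. Theorem 4.1(a) is the converse for finite idempotent semirings. No such converse holds for idempotent semirings in general. Every idempotent semifield is exact [4], but $\mathbb R_{\max}$ is not injective among all semimodules, as one sees by adjoining a greatest element. On Baer's criterion in its literal form, with ideals as the only test objects, see Il'in [13].

Several devices are borrowed from ring theory and quantale theory:

- The permutation $\nu$ of Sec. 4.6 is modeled on the Nakayama permutation of a quasi-Frobenius ring.
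- Condition (B) is modeled on a condition used by Gabber and Ramero [14].
- The semiring of Sec. 5.1 is Rosenthal's construction $A\times A^\circ$ [15], twisted by a double cover.
- Section 5.3 adapts the path algebra of a one-sided infinite linear quiver with radical square zero.

**6.3.** We do not know whether every complete semiring that is $a$-exact on both sides is self-injective. By Theorem 4.1, a counterexample must be infinite and nonmodular. If it is commutative, it must also violate (B).
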